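\documentclass{amsart}

\usepackage[paperheight=11in,paperwidth=8.5in,outer=1.2in,inner=1.2in,bottom=1.5in,top=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\per}{per}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{A quantitative Cerberus theorem for Kapranov degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

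\begin{document}

\begin{abstract}
A Kapranov degree is an intersection number on $\Mbar_{0,n}$ of $\psi$-classes pulled back along forgetful maps. Brakensiek, Eur, Larson, and Li proved that it is nonzero exactly when a Hall-type inequality, the Cerberus condition, holds. We show that under this condition alone, the degree is at least $C^{-n}$ times the number of transversals of the underlying set system, where $C$ is an absolute constant. We also bound the degree from above by a weighted count of the same transversals. The two bounds determine the degree up to an exponential factor for regular set systems, and for arbitrary set systems in which the $\psi$-classes sit at $O(n/\log n)$ markings. Finally, we prove a sharp factorial lower bound, analogous to M.~Hall's refinement of the marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $V$ with $|V|\ge 3$, let $\Mbar_{0,V}$ be the moduli space of stable rational curves marked by $V$, and write $\Mbar_{0,n}$ when $V=[n]=\{1,\dotsc,n\}$. A \emph{pair} $(S,i)$ consists of a subset $S\subseteq V$ with $|S|\ge3$ and an element $i\in S$, which we call its \emph{center}. It determines the divisor class $X_{S,i}=f_S^*\psi_i$, where $f_S\colon\Mbar_{0,V}\to\Mbar_{0,S}$ is the forgetful map.

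Throughout, $n\ge4$ and $m=n-3$. The \emph{Kapranov degree} of a collection $\cS=\big((S_1,i_1),\dotsc,(S_m,i_m)\big)$ of pairs in $[n]$ is
\[
d(\cS)=\int_{\Mbar_{0,n}}X_{S_1,i_1}\dotsm X_{S_m,i_m}.
\]
These numbers were introduced by Brakensiek, Eur, Larson, and Li, whose main theorem decides when they vanish.

\begin{theorem}[{\cite[Theorem A]{BELL}}]\label{thm:bell}
We have $d(\cS)\ge1$ if $\cS$ satisfies the \emph{Cerberus condition}
\[
\Big|\bigcup_{j\in J}S_j\Big|\ge|J|+3\quad\text{for all nonempty }J\subseteq[m],
\]
and $d(\cS)=0$ otherwise.
\end{theorem}

A positive Kapranov degree can be as small as $1$ and as large as $m!$, so one would like a lower bound that reflects the structure of $\cS$. Earlier results on the size of these numbers are of three kinds.
\begin{enumerate}[label=(\roman*)]
\item There are exact formulas for special collections. Witten \cite{Witten} treated the case where every $S_j$ is $[n]$, and Cavalieri, Gillespie, and Monin \cite{CGM} treated $\omega$-classes. When a single triple lies in every $S_j$ and contains every center, $d(\cS)$ is a number of ``$3$-transversals'' \cite[Theorem D]{BELL}.
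\item There are upper bounds. Silversmith \cite{Silversmith} bounded $d(\cS)$ by a number of matchings when all $|S_j|=4$. This was extended to all collections in \cite[Theorem C]{BELL}, and to point configurations in higher-dimensional projective spaces in \cite{FNS}.
\item There are algorithms, namely the recursion of \cite[Theorem B]{BELL} and the tropical method of \cite{GLRS}. Exact computation is \#P-hard \cite[Section 5]{BELL}.
\end{enumerate}
Our bounds are in terms of the following extension of $3$-transversals to arbitrary collections.

\begin{definition}
Fix a subset $R\subseteq[n]$ of size $3$. A \emph{matching} of $\cS$ is a bijection $\mu\colon[m]\to[n]\setminus R$ with $\mu(j)\in S_j$ for all $j$. A \emph{transversal} is a map $t\colon[n]\setminus R\to[n]$ for which some matching $\mu$ satisfies $t(\mu(j))=i_j$ for all $j$. Let $\tau_R(\cS)$ be the number of transversals.
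\end{definition}

A transversal records only the center of the pair to which each marking is matched. When the centers are distinct, $\tau_R(\cS)$ is the number of matchings. Our first result is a quantitative form of Theorem~\ref{thm:bell}.

\begin{maintheorem}\label{thm:lower}
If $\cS$ satisfies the Cerberus condition, then for every triple $R$,
\[
d(\cS)\ \ge\ C^{-m}\,\tau_R(\cS),\qquad\text{where } C=20000.
\]
\end{maintheorem}

Nothing is assumed about the sizes of the sets, their overlaps, or the centers. The number $\tau_R(\cS)$ ranges up to $m!$, and it equals $d(\cS)$ both in Witten's case and in that of \cite[Theorem D]{BELL}. An exponential loss is unavoidable in general, even if one is allowed to choose $R$ (Proposition~\ref{prop:examples}).

We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. A matching $\mu$ suggests a degeneration, in which the marking $\mu(j)$ collides with $i_j$. Many of these collisions destroy the Cerberus condition, and distinct collisions need not contribute additively. We show that both effects cost only a constant factor per pair on average. Theorem~\ref{thm:bell} is an input to the argument.

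\medskip
Our second result is an upper bound in the same terms. For a center $i$, let $J_i=\{j:i_j=i\}$, and set $w_i=|\bigcup_{j\in J_i}S_j|-|J_i|-2$.

\begin{maintheorem}\label{thm:upper}
If $\cS$ satisfies the Cerberus condition, then for every triple $R$,
\[
d(\cS)\ \le\ \sum_{t\text{ a transversal}}\ \prod_{i\,:\,t(i)=i}w_i .
\]
\end{maintheorem}

For distinct centers this is \cite[Theorem C]{BELL}. For repeated centers, summing over transversals in place of matchings can save a factorial: for $\psi_n^{m}$ with $n\in R$, the bound drops from $m!$ to the true value $1$. Together, Theorems~\ref{thm:lower} and~\ref{thm:upper} give the order of growth of the degree in two large classes of collections.

\begin{corollary}\label{cor:growth}
Suppose that $\cS$ satisfies the Cerberus condition.
\begin{enumerate}
\item If $c$ markings outside $R$ occur as centers, then $C^{-m}\tau_R(\cS)\le d(\cS)\le n^c\,\tau_R(\cS)$. In particular, $\log d(\cS)=\log\tau_R(\cS)+O(n)$ when $c=O(n/\log n)$.
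\item If the centers are distinct, every $S_j$ has size $k$, and every marking lies in at most $k$ of the sets, then $\log d(\cS)=n\log k+O(n)$, with an absolute implied constant.
\end{enumerate}
\end{corollary}

Lastly, M.~Hall \cite{Hall} refined the marriage theorem by giving a factorial lower bound on the number of matchings when all the sets are large. The analogous statement for Kapranov degrees holds with no loss.

\begin{maintheorem}\label{thm:hall}
Let $k\ge1$. If $\cS$ satisfies the Cerberus condition, its centers are distinct, and $|S_j|\ge k+3$ for all $j$, then $d(\cS)\ge k!$. Equality is attained for every $n\ge k+3$.
\end{maintheorem}

\subsection*{Open questions}
Our bounds do not determine every Kapranov degree up to an exponential factor. One might hope that Theorem~\ref{thm:upper} does so for the best choice of $R$, but Proposition~\ref{prop:examples} disproves this.
\begin{enumerate}
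\item Suppose that the centers are distinct. Choose independent uniformly random $4$-element subsets $Q_j\subseteq S_j$ containing $i_j$, and let $p$ be the probability that they satisfy the Cerberus condition. Is $d(\cS)$ within a factor $e^{O(n)}$ of $p\prod_j(|S_j|-3)$?
\item What is the best constant $C$ in Theorem~\ref{thm:lower}? It is at least $2$, and we have not tried to optimize it. With our value, the theorem gives nothing beyond Theorem~\ref{thm:bell} when all $|S_j|=4$.
\end{enumerate}

\subsection*{A note on the ground field}
We work over $\CC$. The results hold over any field, since the Chow ring of $\Mbar_{0,n}$ is the same over all of them.

\section{Shrinking, colliding, and forgetting}\label{sec:tools}

In this section, we collect the operations on Kapranov degrees that we need and prove Theorem~\ref{thm:hall}. For distinct $i,a\in V$ with $|V|\ge4$, let $D_{ia}\subset\Mbar_{0,V}$ be the boundary divisor where $i$ and $a$ collide. We identify it with $\Mbar_{0,V\setminus a}$ by giving the node the label $i$. The first lemma recalls known facts.

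\begin{lemma}[{\cite[Proposition 1.3, Lemmas 3.1 and 3.2]{BELL}}]\label{lem:collide}
The classes $X_{S,i}$ are base-point-free, and they satisfy the following.
\begin{enumerate}
\item If $|S|\ge4$ and $a\in S\setminus i$, then $X_{S,i}-X_{S\setminus a,i}-D_{ia}$ is effective. In particular, shrinking the sets cannot increase a Kapranov degree.
\item Let $\kappa\colon V\to V\setminus a$ send $a$ to $i$ and fix the other markings. Then $X_{S,c}$ restricts to $X_{\kappa(S),\kappa(c)}$ on $D_{ia}$, unless $c\in\{i,a\}\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:forget}
Let $(S,i)$ be a pair with $|S|\ge4$, let $v\in S$, and let $\pi\colon\Mbar_{0,V}\to\Mbar_{0,V\setminus v}$ be the forgetful map. If $v\ne i$, then $\pi_*(X_{S,i}^e)=X_{S\setminus v,i}^{e-1}$ for $e\ge1$. If $v=i$, then $\pi_*X_{S,i}=|S|-3$.
\end{lemma}

\begin{proof}
For $S=V$ these are the string and dilaton equations \cite{Witten}. The general case follows by flat base change, because $\Mbar_{0,V}$ maps birationally onto $\Mbar_{0,V\setminus v}\times_{\Mbar_{0,S\setminus v}}\Mbar_{0,S}$.
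\end{proof}

For $U\subseteq V$ with $|U|\ge3$, let $P_U$ be the pullback of the class of a point on $\Mbar_{0,U}$. By the string equation,
\[
P_U=X_{U,c}^{|U|-3}\quad\text{for any }c\in U.
\]
A nonempty subcollection $J$ is \emph{tight} if the union $U$ of its sets has size $|J|+3$. It is then a collection of pairs in $U$ with its own Kapranov degree $d(J)$, and
\begin{equation}\label{eq:tight}
\prod_{j\in J}X_{S_j,i_j}=d(J)\,P_U ,
\end{equation}
since the left side is pulled back from a class of top degree on $\Mbar_{0,U}$.

The next lemma is a slight strengthening of \cite[Proposition 2.1]{BELL}. Its proof follows Rado's proof of the marriage theorem \cite{Rado}.

\begin{lemma}\label{lem:shrink}
Suppose that $S_1,\dotsc,S_m$ satisfy the Cerberus condition, and let $F\subseteq S_j$ have size at most $3$. Then $S_j$ can be replaced by a $4$-element subset containing $F$ so that the Cerberus condition still holds.
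\end{lemma}

\begin{proof}
It is enough to show that if $|S_j|\ge5$ and $a,b\in S_j$ are distinct, then one of them can be deleted from $S_j$. Suppose not. For $x\in\{a,b\}$ there is then an index set $K_x\ni j$ such that $U_x=(S_j\setminus x)\cup\bigcup_{l\in K_x\setminus j}S_l$ has size at most $|K_x|+2$.

The set $U_a\cup U_b$ is the union of the $S_l$ with $l\in K_a\cup K_b$, so it has size at least $|K_a\cup K_b|+3$. The set $U_a\cap U_b$ contains $S_j\setminus\{a,b\}$ and every $S_l$ with $l\in(K_a\cap K_b)\setminus j$, so it has size at least $|K_a\cap K_b|+2$. Adding these gives $|U_a|+|U_b|\ge|K_a|+|K_b|+5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
We induct on $k$, the case $k=1$ being Theorem~\ref{thm:bell}. Let $k\ge2$. By \eqref{eq:tight} and Theorem~\ref{thm:bell}, the degree $d(\cS)$ is a positive integer multiple of $d(J)$ for every tight $J$. Passing to a minimal tight subcollection, we may assume that no proper subcollection is tight.

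Delete $i_1$ from $S_2,\dotsc,S_m$, which is allowed because the centers are distinct. The resulting $m-1$ pairs form a collection $\cS'$ in $[n]\setminus i_1$. It satisfies the Cerberus condition, because each union loses at most one element and none was tight. Its sets have size at least $k+2$. Lemmas~\ref{lem:collide}(1) and~\ref{lem:forget} now give
\[
d(\cS)\ge(|S_1|-3)\,d(\cS')\ge k\cdot(k-1)!.
\]

For equality, take $i_j=j$ and $S_j=[\max(j,k)+3]$. Forgetting $n,n-1,\dotsc,k+4$ in turn and using Lemma~\ref{lem:forget}, we find $d(\cS)=\int_{\Mbar_{0,k+3}}\psi_1\dotsm\psi_k=k!$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. We first replace transversals by a family of matchings in which pairs with a common center never compete for a marking (Proposition~\ref{prop:separate}). We then bound the size of any such family in terms of the Kapranov degree (Proposition~\ref{prop:count}).

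\subsection{Reduction to separated families}

A family $\cM$ of matchings is \emph{separated} if the sets
\[
A_j=\{\mu(j):\mu\in\cM\}
\]
satisfy $A_j\cap A_l=\varnothing$ whenever $j\ne l$ and $i_j=i_l$. To find a large separated family, we use the following standard form of the van der Waerden inequality. We set $0^0=1$.

\begin{lemma}\label{lem:vdw}
If $x$ is a doubly stochastic $N\times N$ matrix, then at least $e^{-N}\prod_{j,a}x_{ja}^{-x_{ja}}$ permutations are supported on its nonzero entries.
\end{lemma}

\begin{proof}
For a nonnegative $N\times N$ matrix $B$, Gurvits \cite{Gurvits} proved that
\[
\per B\ge\frac{N!}{N^N}\,\inf_{z>0}\frac{\prod_j\sum_aB_{ja}z_a}{\prod_az_a}.
\]
Let $B$ be the $0/1$ matrix with the same support as $x$. The weighted AM--GM inequality gives $\sum_aB_{ja}z_a\ge\prod_{a:\,x_{ja}>0}(z_a/x_{ja})^{x_{ja}}$. Multiply over $j$, and use that the columns of $x$ sum to $1$ and that $N!\ge(N/e)^N$.
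\end{proof}

\begin{proposition}\label{prop:separate}
There is a separated family of at least $(2e)^{-m}\tau_R(\cS)$ matchings.
\end{proposition}

\begin{proof}
We may assume that $\tau_R(\cS)>0$. Let $t$ be a uniformly random transversal, and let $q_{ia}$ be the probability that $t(a)=i$. Subadditivity of entropy gives
\[
\tau_R(\cS)\le\prod_{i,a}q_{ia}^{-q_{ia}}.
\]
Consider the polytope of nonnegative matrices $(x_{ja})$, indexed by $[m]\times([n]\setminus R)$, such that
\[
x_{ja}=0\ \text{ if }a\notin S_j,\qquad\sum_ax_{ja}=1,\qquad\sum_{j\in J_i}x_{ja}=q_{ia}.
\]
It is nonempty: choose one matching for each transversal and average the permutation matrices. Let $x$ be a vertex. It is doubly stochastic, and $x_{ja}\le q_{ia}$ for $j\in J_i$, so $\prod x_{ja}^{-x_{ja}}\ge\prod q_{ia}^{-q_{ia}}$. By Lemma~\ref{lem:vdw}, at least $e^{-m}\tau_R(\cS)$ matchings are supported on $x$.

For each center $i$, let $G_i$ be the bipartite graph between $J_i$ and $[n]\setminus R$ given by the support of $x$. It is a forest, since otherwise we could perturb $x$ in both directions along a cycle. Root each of its components. For a matching $\mu$ supported on $x$, record the set of $j$ such that $\mu(j)$ is the parent of $j$ in $G_{i_j}$. Let $K\subseteq[m]$ be the most frequent such set, and let $\cM$ be the family of matchings that give $K$. Then $|\cM|\ge(2e)^{-m}\tau_R(\cS)$.

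Suppose that $\mu(j)=a=\mu'(l)$ with $\mu,\mu'\in\cM$ and distinct $j,l\in J_i$. If $j\in K$, then also $\mu'(j)=a$, contradicting injectivity, and similarly if $l\in K$. Otherwise $j$ and $l$ are both parents of $a$ in $G_i$, which is impossible. So $\cM$ is separated.
\end{proof}

\subsection{Counting separated families}

Our induction replaces tight subcollections by the classes $P_U$, so we need a setting that allows such factors.

\begin{definition}
A \emph{system} $\Sigma$ on a set $V$ has two kinds of \emph{members}:
\begin{itemize}
\item pairs $(S_1,i_1),\dotsc,(S_u,i_u)$, each of weight $1$;
\item \emph{blocks} $(U_1,H_1),\dotsc,(U_s,H_s)$, where $H_\alpha\subsetneq U_\alpha\subseteq V$ and $|H_\alpha|=3$, the block $(U_\alpha,H_\alpha)$ having weight $|U_\alpha|-3$.
\end{itemize}
For a set $J$ of members, let $\operatorname{wt}(J)$ be its total weight and $N(J)$ the union of its sets $S_j$ and $U_\alpha$. We require that the total weight of $\Sigma$ is $|V|-3$, that the sets $U_\alpha\setminus H_\alpha$ are pairwise disjoint, and that
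\begin{equation}\label{eq:cerb}
|N(J)|\ge\operatorname{wt}(J)+3\quad\text{for all nonempty }J.
\end{equation}
We call $J$ \emph{tight} if equality holds. The \emph{degree} of the system is
\[
d(\Sigma)=\int_{\Mbar_{0,V}}\prod_{j=1}^uX_{S_j,i_j}\prod_{\alpha=1}^sP_{U_\alpha}.
\]
\end{definition}

This is a Kapranov degree in which $U_\alpha$ is repeated $|U_\alpha|-3$ times, and \eqref{eq:cerb} is its Cerberus condition. By Theorem~\ref{thm:bell}, \eqref{eq:cerb} is therefore equivalent to $d(\Sigma)\ge1$.

The triples $H_\alpha$ do not affect the degree. They record which markings are still available for matching. A marking is \emph{closed} if it lies in some $U_\alpha\setminus H_\alpha$, and \emph{open} otherwise. A \emph{selection} is an injective map $\mu$ from $[u]$ to the open markings with $\mu(j)\in S_j$ for all $j$. The sets $A_j$ and the notion of a separated family are defined for selections just as for matchings.

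\begin{proposition}\label{prop:count}
Let $\Sigma$ be a system with $u$ pairs and $s$ blocks, and let $\ell=\max(1,u+s-1)$. Every separated family $\cM$ of selections satisfies
\[
|\cM|\le\Phi(u,\ell)\,d(\Sigma),\qquad\text{where }\Phi(u,\ell)=\frac{(1344\,\ell)^u}{u!}.
\]
\end{proposition}

We prepare with a lemma that tells us which collisions to make. It plays the role of the ``rake'' and ``compress'' steps in the tree contraction of Miller and Reif \cite{MillerReif}. Let $c(a)$ be the number of pairs with center $a$. Say that a marking $a$ is \emph{safe} for the pair $j$ if $c(a)=0$, or if $c(a)=c(i_j)=1$.

\begin{lemma}\label{lem:safe}
For every selection $\mu$, there are at least $u/4$ indices $j$ such that $\mu(j)$ is safe for $j$.
\end{lemma}

\begin{proof}
Let $u_0$ be the number of $j$ with $c(\mu(j))=0$, and let $b$ be the number of $j$ with $c(i_j)\ge2$. At most $b/2$ markings have $c\ge2$, so there are at most $u-b/2$ distinct centers. As $\mu$ is injective, $u-u_0\le u-b/2$, that is, $b\le2u_0$.

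If $\mu(j)$ is not safe for $j$, then $c(\mu(j))\ge2$ or $c(i_j)\ge2$. This happens for at most $b/2+b\le3u_0$ indices. The number of safe indices is thus at least $\max(u_0,u-3u_0)\ge u/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We induct on $2u+s$. If $u=0$, then $|\cM|\le1\le d(\Sigma)$. So let $u\ge1$, and note that
\begin{equation}\label{eq:phi}
u+s\le2\ell\qquad\text{and}\qquad\Phi(u,\ell)=\frac{1344\,\ell}{u}\,\Phi(u-1,\ell).
\end{equation}
By Lemma~\ref{lem:shrink}, there are $4$-element sets $Q_j$ with $i_j\in Q_j\subseteq S_j$ such that \eqref{eq:cerb} still holds when every $S_j$ is replaced by $Q_j$. Shrinking cannot increase the degree, so we may assume that
\begin{equation}\label{eq:normal}
S_j=Q_j\cup A_j\quad\text{for all }j.
\end{equation}

\smallskip\noindent\emph{Step 1: fixing one value.}
We claim that for every $j$ and every $a\in A_j$,
\begin{equation}\label{eq:freeze}
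|\{\mu\in\cM:\mu(j)=a\}|\le\Phi(u-1,\ell)\,d(\Sigma).
\end{equation}
By Lemma~\ref{lem:shrink}, we can shrink $S_j$ to a $4$-element set $U$ containing $i_j$ and $a$ while keeping \eqref{eq:cerb}. Replace the pair $j$ by the block $(U,U\setminus a)$. This gives a system because $a$ was open, and its degree is at most $d(\Sigma)$ because $P_U=X_{U,i_j}$. The selections counted in \eqref{eq:freeze} restrict to a separated family of the same size for the new system, so the claim follows by induction.

If some $|S_j|=4$, then summing \eqref{eq:freeze} over $a\in A_j$ and using \eqref{eq:phi} finishes the proof. We may therefore assume that no single pair is tight.

\smallskip\noindent\emph{Step 2: splitting along a tight set.}
Suppose that there is a proper tight set $J$ with at least two members, and let $U=N(J)$. The members of $J$ form a system $\Sigma_1$ on $U$. Restricting the elements of $\cM$ to the pairs in $J$ gives a separated family $\cM_1$ of selections for $\Sigma_1$.

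Fix $\nu\in\cM_1$. Since $J$ is tight, exactly three markings of $U$ are neither values of $\nu$ nor closed in $\Sigma_1$. Call this triple $H$, and form $\Sigma_2$ from $\Sigma$ by replacing all the members of $J$ with the single block $(U,H)$. The markings of $U\setminus H$ are not closed by any block outside $J$. By \eqref{eq:tight},
\[
d(\Sigma)=d(\Sigma_1)\,d(\Sigma_2).
\]
In particular $d(\Sigma_2)>0$, so $\Sigma_2$ is a system. Its degree does not depend on $\nu$. The elements of $\cM$ that extend $\nu$ give a separated family of selections for $\Sigma_2$.

Both $\Sigma_1$ and $\Sigma_2$ have at least two members, and fewer members than $\Sigma$. Their parameters satisfy $u_1+u_2=u$ and $\ell_1+\ell_2=\ell$. By induction and the binomial theorem,
\[
|\cM|\le\Phi(u_1,\ell_1)\,d(\Sigma_1)\cdot\Phi(u_2,\ell_2)\,d(\Sigma_2)\le\Phi(u,\ell)\,d(\Sigma).
\]
We may therefore assume that
\begin{equation}\label{eq:irred}
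\text{every proper tight set of members consists of a single block.}
\end{equation}

\smallskip\noindent\emph{Step 3: choosing a pair.}
Call $a\in A_j$ \emph{obstructed} for $j$ if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $i_l\in\{i_j,a\}\subseteq Q_l$ for some pair $l$, possibly $l=j$;
\item $\{i_j,a\}\subseteq U_\alpha$ for some block.
\end{enumerate}
We bound the number of obstructed $(j,a)$. Because $\cM$ is separated, $(j,a)$ is determined by $(i_j,a)$. In (a), each $l$ accounts for at most $7$ values of $(i_j,a)$. In (b), the marking $a$ is open, so $a\in H_\alpha$. If $I$ is the set of centers, then $\sum_\alpha|U_\alpha\cap I|\le3s+|I|\le3s+u$, since the sets $U_\alpha\setminus H_\alpha$ are disjoint. The total number of obstructed $(j,a)$ is thus at most
\[
7u+3(3s+u)\le20\,\ell.
\]
It follows that at most $u/8$ pairs have more than $160\,\ell/u$ obstructed markings. By Lemma~\ref{lem:safe}, each $\mu\in\cM$ takes a safe value at $u/8$ or more of the remaining pairs. Averaging gives a pair $j$ with at most $160\,\ell/u$ obstructed markings such that $\mu(j)$ is safe for $j$ for at least $|\cM|/8$ of the selections $\mu$.

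Fix this $j$, write $i=i_j$, and let $O\subseteq A_j$ be the set of markings that are safe and unobstructed for $j$. In Step 4 we show that
\begin{equation}\label{eq:collide}
|\{\mu\in\cM:\mu(j)\in O\}|\le4\,\Phi(u-1,\ell)\,d(\Sigma).
\end{equation}
Together with \eqref{eq:freeze} and \eqref{eq:phi}, this gives the required bound
\[
|\cM|\le8\Big(\frac{160\,\ell}{u}+4\Big)\Phi(u-1,\ell)\,d(\Sigma)\le\frac{1344\,\ell}{u}\,\Phi(u-1,\ell)\,d(\Sigma)=\Phi(u,\ell)\,d(\Sigma).
\]

\smallskip\noindent\emph{Step 4: colliding.}
For $Y\subseteq O$ and $a\in Y$, let $\cM_a$ be the set of $\mu\in\cM$ such that $\mu(j)=a$ and no pair $l$ with $i_l\in Y\setminus a$ has $\mu(l)=i$. For a given $\mu$, at most one $l$ has $\mu(l)=i$. So if $Y$ is a uniformly random subset of $O$, then each $\mu$ with $\mu(j)\in O$ lies in some $\cM_a$ with probability at least $1/4$. Fix $Y$ such that
\begin{equation}\label{eq:quarter}
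\sum_{a\in Y}|\cM_a|\ge\tfrac14\,|\{\mu\in\cM:\mu(j)\in O\}|.
\end{equation}

For $l\ne j$, put $S_l'=S_l\setminus i$ if $i_l\in Y$, and $S_l'=S_l$ otherwise. No element of $Y$ satisfies (a), so $Q_l\subseteq S_l'$ and $Y\cap Q_j=\varnothing$. Repeated use of Lemma~\ref{lem:collide}(1) shows that $X_{S_j,i}-\sum_{a\in Y}D_{ia}$ is effective, and hence
\begin{equation}\label{eq:sum}
d(\Sigma)\ge\sum_{a\in Y}\int_{D_{ia}}\prod_{l\ne j}X_{S_l',i_l}\prod_\alpha P_{U_\alpha}.
\end{equation}

Fix $a\in Y$, and let $\kappa\colon V\to V\setminus a$ send $a$ to $i$. The exceptional case of Lemma~\ref{lem:collide}(2) does not occur for any factor in \eqref{eq:sum}. Indeed, if $i_l=a$, then $i\notin S_l'$. If $i_l=i$ and $l\ne j$, then $a\notin A_l$ because $\cM$ is separated and $a\notin Q_l$ because (a) fails, so $a\notin S_l$ by \eqref{eq:normal}. Finally, no block contains both $i$ and $a$, because (b) fails. The term of \eqref{eq:sum} indexed by $a$ is therefore $d(\Sigma_a)$, where $\Sigma_a$ consists of the pairs $(\kappa(S_l'),\kappa(i_l))$ for $l\ne j$ and the blocks $(\kappa(U_\alpha),\kappa(H_\alpha))$.

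We check that $\Sigma_a$ is a system on $V\setminus a$. Each block keeps its size, and the sets $U_\alpha\setminus H_\alpha$ are unchanged because $a$ is open. For a set $J$ of members not containing $j$, the new union contains $N(J)\setminus\{i,a\}$, and it also contains $i$ if $a\in N(J)$. So its size is at least $|N(J)|-1$, and \eqref{eq:cerb} follows from \eqref{eq:irred}.

Next, every $\mu\in\cM_a$ restricts to a selection for $\Sigma_a$. For $l\ne j$ we have $\mu(l)\ne a$, so $\mu(l)\in\kappa(S_l')$ is clear unless $\mu(l)=i$ and $i_l\in Y$. In that case $i_l=a$ by the definition of $\cM_a$, and then $i=\kappa(a)\in\kappa(S_l')$.

These restrictions form a separated family because $a$ is safe for $j$. If $c(a)=0$, no center moves. If $c(a)=c(i)=1$, the only pair centered at $a$ becomes the only pair centered at $i$. By induction,
\[
|\cM_a|\le\Phi(u-1,\ell)\,d(\Sigma_a).
\]
Summing over $a\in Y$ and using \eqref{eq:quarter} and \eqref{eq:sum} proves \eqref{eq:collide}.
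\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
View $\cS$ as a system with $m$ pairs and no blocks, so that every matching is a selection. Propositions~\ref{prop:separate} and~\ref{prop:count} give
\[
(2e)^{-m}\,\tau_R(\cS)\le\frac{(1344\,m)^m}{m!}\,d(\cS)\le(1344\,e)^m\,d(\cS),
\]
and $2688\,e^2<20000$.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper} and Corollary~\ref{cor:growth}. As in \cite[Section 4]{BELL}, we push forward along the birational map
\[
f\colon\Mbar_{0,n}\to\prod_{a\notin R}\Mbar_{0,R\cup a}\simeq(\PP^1)^m,
\]
which is an open immersion on the locus $M_{0,n}$ of smooth curves. The difference is that we multiply the classes with a common center before pushing forward. Let $y_a$ be the pullback of the point class from the factor indexed by $a$, and let $y_B=\prod_{a\in B}y_a$.

\begin{lemma}\label{lem:push}
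Suppose that $\cS$ satisfies the Cerberus condition. For a center $i$, write
\[
f_*\prod_{j\in J_i}X_{S_j,i}=\sum_{\substack{B\subseteq[n]\setminus R\\|B|=|J_i|}}c_{i,B}\,y_B.
\]
Then $c_{i,B}\ge0$, and $c_{i,B}=0$ unless there is a bijection $\mu\colon J_i\to B$ with $\mu(j)\in S_j$ for all $j$. Moreover, $c_{i,B}\le1$ if $i\notin B$, and $c_{i,B}\le w_i$ if $i\in B$.
\end{lemma}

\begin{proof}
Let $U=[n]\setminus B$. The cross-ratios of the sets $R\cup a$ with $a\in U\setminus R$ are birational coordinates on $\Mbar_{0,U}$, so $f^*y_{U\setminus R}=P_U$. By the projection formula,
\[
c_{i,B}=\int_{\Mbar_{0,n}}P_U\prod_{j\in J_i}X_{S_j,i},
\]
which is a Kapranov degree. If it is nonzero, then the Cerberus condition gives $|U\cup\bigcup_{j\in J}S_j|\ge|U|+|J|$ for all $J\subseteq J_i$. This is Hall's condition for matching $J_i$ onto $B$. Assume from now on that it holds.

If $i\in U$, then $P_U=X_{U,i}^{|U|-3}$, and enlarging every set to $[n]$ gives $c_{i,B}\le\int\psi_i^m=1$. If $i\in B$, enlarge each $S_j$ to $N=\bigcup_{j\in J_i}S_j$, which contains $B$. Forget the markings of $B\setminus i$ and then forget $i$. By Lemma~\ref{lem:forget},
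\[
c_{i,B}\le\int_{\Mbar_{0,n}}P_U\,X_{N,i}^{|B|}=\int_{\Mbar_{0,U\cup i}}P_U\,X_{(N\setminus B)\cup i,\,i}=|N|-|B|-2=w_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose a general divisor in each of the base-point-free linear series $|X_{S_j,i_j}|$. These divisors meet transversely in $d(\cS)$ points of $M_{0,n}$. Let $Z_i$ be the intersection of those indexed by $J_i$. No component of $Z_i$ lies in the boundary, so $f(Z_i)$ has the class described in Lemma~\ref{lem:push}, and $\bigcap_if(Z_i)$ has at least $d(\cS)$ isolated points.

The tangent bundle of $(\PP^1)^m$ is globally generated, so the number of isolated points is at most the intersection number \cite[Section 12.2]{Fulton}. Therefore
\[
d(\cS)\le\sum_{(B_i)}\prod_ic_{i,B_i},
\]
where the sum runs over partitions of $[n]\setminus R$ into sets $B_i$ of size $|J_i|$. By Lemma~\ref{lem:push}, a term vanishes unless the map $t$ sending $B_i$ to $i$ is a transversal, and then it is at most $\prod_{t(i)=i}w_i$.
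\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Part (1) follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}, since $1\le w_i\le n$.

In part (2) every $w_i$ equals $k-3$, so Theorem~\ref{thm:upper} gives $d(\cS)\le\big((k-1)+(k-3)\big)^m\le(2k)^m$. For the lower bound, take the $m\times n$ matrix whose entry $(j,a)$ is $1/k$ if $a\in S_j$ and $0$ otherwise. Its column sums are at most $1$, so we can add three equal rows to make it doubly stochastic. By Lemma~\ref{lem:vdw}, the result supports at least $e^{-n}k^m$ permutations. Sorting these by their values on the three added rows, we find a triple $R$ with at least $n^{-3}e^{-n}k^m$ matchings. The centers are distinct, so Theorem~\ref{thm:lower} gives $d(\cS)\ge n^{-3}e^{-n}(k/C)^m$.
\end{proof}

\section{Sharpness}

In this section, we show that the exponential factor in Theorem~\ref{thm:lower} is necessary. We also show that the weights can be neither added to Theorem~\ref{thm:lower} nor removed from Theorem~\ref{thm:upper}, even at exponential cost and with a free choice of $R$.

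\begin{proposition}\label{prop:examples}
There are collections with distinct centers and the following properties.
\begin{enumerate}
\item For $n=4L+3$ with $L\ge1$, there is one with $d(\cS)=1$ such that, for every $R$, we have $\tau_R(\cS)\ge2^{L-1}$ and the bound of Theorem~\ref{thm:upper} is at least $L!$.
\item For every $n$, there is one with $d(\cS)=1$ and $\tau_R(\cS)=2^{m-1}$ for some $R$.
\item For every $n$, there is one with $d(\cS)=m!$ and $\tau_R(\cS)\le4^m$ for every $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{chain} of length $L$ on the markings $1,2,v_0,\dotsc,v_L$ consists of the pairs
\[
\big(\{1,2,v_0,\dotsc,v_j\},\,v_{j-1}\big),\qquad j=1,\dotsc,L.
\]
Forgetting $v_L,v_{L-1},\dotsc,v_1$ in turn shows, by Lemma~\ref{lem:forget}, that its degree is $1$. It can be matched onto $\{v_0,\dotsc,v_{L-1}\}$ in exactly $2^{L-1}$ ways, since each of the first $L-1$ pairs in turn has two choices. The matching $j\mapsto v_{j-1}$ sends every pair to its center and has weight $L!$. Taking $L=m$ proves (2).

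For (1), take four chains of length $L$ that share the markings $1$, $2$, and $v_L=3$, and are otherwise disjoint. Let $U_1,\dotsc,U_4$ be their sets of markings. By \eqref{eq:tight}, we have $d(\cS)=\int P_{U_1}\dotsm P_{U_4}$. This equals $1$, since once the markings $1,2,3$ are placed, each class determines the remaining markings of its chain. Given $R$, some chain has $\{v_0,\dotsc,v_{L-1}\}$ disjoint from $R$. The other three chains satisfy the Cerberus condition, so by the marriage theorem they can be matched onto their markings outside $R$. Combining this with the matchings above proves (1).

For (3), take $S_j=[j+3]$ and $i_j=j+3$. Forgetting $n,n-1,\dotsc,4$ in turn gives $d(\cS)=m!$ by Lemma~\ref{lem:forget}. In a matching, the first $j-1$ pairs use $j-1$ markings of $S_j$, which leaves at most four choices for the $j$-th pair.
\end{proof}

\begin{thebibliography}{GLRS26}

\bibitem[BELL23]{BELL}
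J.~Brakensiek, C.~Eur, M.~Larson, and S.~Li, \emph{Kapranov degrees}, arXiv:2308.12285.

\bibitem[CGM21]{CGM}
R.~Cavalieri, M.~Gillespie, and L.~Monin, \emph{Projective embeddings of $\Mbar_{0,n}$ and parking functions}, J. Combin. Theory Ser. A \textbf{182} (2021), 105471.

\bibitem[FNS26]{FNS}
A.~Fink, N.~Nabijou, and R.~Silversmith, \emph{Counting point configurations in projective space}, arXiv:2601.15421.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GLRS26]{GLRS}
S.~T.~Griffin, J.~Levinson, R.~Ramadas, and R.~Silversmith, \emph{Degenerations in tropical compactifications and tropical intersection theory of $\Mbar_{0,n}$}, arXiv:2604.15511.

\bibitem[Gur08]{Gurvits}
L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. \textbf{15} (2008), R66.

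\bibitem[Hal48]{Hall}
M.~Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. \textbf{54} (1948), 922--926.

\bibitem[MR85]{MillerReif}
G.~L.~Miller and J.~H.~Reif, \emph{Parallel tree contraction and its application}, 26th Annual Symposium on Foundations of Computer Science, IEEE, 1985, 478--489.

\bibitem[Rad67]{Rado}
R.~Rado, \emph{Note on the transfinite case of Hall's theorem on representatives}, J. London Math. Soc. \textbf{42} (1967), 321--324.

\bibitem[Sil22]{Silversmith}
R.~Silversmith, \emph{Cross-ratio degrees and perfect matchings}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5057--5072.

\bibitem[Wit91]{Witten}
E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991), 243--310.

\end{thebibliography}

\end{document}
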